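\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\done}{\hfill$\square$}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ap}{\mathbb{A}^p}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}{\par\smallskip\noindent\textit{Proof.}\ }

\begin{document}

\title[Traces of $p$-adic Hilbert Modular Functions]{Traces of $p$-adic Hilbert Modular Functions and Forms of Half-Integral Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Su constructed an Eisenstein series of weight $3/2$ in the Kohnen plus space of a totally real field $F\neq\mathbb{Q}$. Its coefficients are relative class numbers, which count CM points on a Hilbert modular variety. On the modular curve, Zagier showed that such a series stays modular when each CM point is weighted by the value of a modular function. A Hilbert modular variety has no nonconstant holomorphic functions, but it has many $p$-adic ones, and their CM values define $p$-adic $L$-functions. We prove that the traces of every $p$-adic Hilbert modular function over ordinary CM points, subject to a local condition at one auxiliary prime, are the Fourier coefficients of a $p$-adic Hilbert modular form of weight $3/2$. This gives a $p$-adic analogue of the theorems of Zagier and of Gross, Kohnen and Zagier for cycles of codimension $[F:\mathbb{Q}]$. As a corollary, if the $p$-adic CM period of a Hilbert cusp form is nonzero for one CM extension, then it is nonzero for infinitely many, with prescribed local behavior.
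\end{abstract}

\section*{Introduction}

Let $F$ be a totally real field of degree $n$ with ring of integers $\fo$. For $F=\mathbb{Q}$, Cohen \cite{Co} found modular forms of weight $\kappa+1/2$ whose coefficients are values of quadratic $L$-functions at $1-\kappa$. Su \cite{Su} constructed the corresponding Eisenstein series $G_{\kappa+1/2}$ for every $F$, in the plus space of Hiraga and Ikeda \cite{HI}. If $F\neq\mathbb{Q}$, the weight $3/2$ is allowed. The $\xi$-th coefficient of $G_{3/2}$ vanishes unless $-\xi$ is a square modulo $4$, and up to elementary factors it is the relative class number of $F(\sqrt{-\xi})$. So $G_{3/2}$ is a generating series for the number of CM points on a Hilbert modular variety.

For $F=\mathbb{Q}$ much more than this number is modular. Zagier \cite{Za2} proved that the sums of the values of a polynomial in $j$ over CM points are coefficients of a form of weight $3/2$. Gross, Kohnen and Zagier \cite{GKZ} proved the same for the sums of the points in the Jacobian. These are statements about divisors, as are their extensions by Borcherds \cite{Bo} and by Yuan, Zhang and Zhang \cite{YZZ}.

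From now on let $n\geq2$. Then CM points have codimension $n$, every holomorphic Hilbert modular function is constant, and the Albanese variety is trivial. Kudla \cite{Ku} and Maeda \cite{Ma} treat special cycles of this kind in Chow groups assuming the Bloch--Beilinson conjecture, under which a zero-cycle on such a variety is determined rationally by its degree.

The $p$-adic situation is richer. Let $p$ be an odd prime unramified in $F$. If $f=\sum a(\nu)q^\nu$ is a Hilbert modular form of even weight $2k$ and level prime to $p$, then
\[
\Phi_f=\sum_{(\nu,p)=1}\nu^{-k}a(\nu)q^\nu
\]
is a $p$-adic modular form of weight $0$ in the sense of Katz, that is, a $p$-adic modular function. Sums of CM values of such forms define the $p$-adic $L$-functions of Katz \cite{Ka}, of Bertolini, Darmon and Prasanna \cite{BDP} and of Hsieh \cite{Hs}. Weight $0$ lies outside the range of interpolation. Over $\mathbb{Q}$ these values are regulators of elliptic units, Heegner points or Heegner cycles. For $n\geq2$ we have no such description to work with.

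The purpose of this paper is to show that they still form modular generating series. Let $\Phi$ be a $p$-adic Hilbert modular function of level one. For totally positive $\xi\in\fo$ prime to $p$, put
\[
\Tr_\xi(\Phi)=\sum_{(A,s)}\frac{\Phi(A)}{\#\mathrm{Aut}(A,s)}.
\]
Here $A$ runs over the ordinary points of the Hilbert modular variety over $\Fp$, and $s\in\fo+2\,\mathrm{End}_\fo(A)$ satisfies $s^2=-\xi$. The value $\Phi(A)$ is taken at the canonical lift. The sum is empty unless $-\xi$ is a square modulo $4$ and all primes above $p$ split in $F(\sqrt{-\xi})$. The next statement is a special case of Theorem 7.1, which allows any level and any twist by a character at $p$, and gives the transformation law under the metaplectic group.

\stm{Theorem.}
Let $\fl\nmid2p$ be a prime of $F$. For every $p$-adic Hilbert modular function $\Phi$ of level one, the series
\[
\sum_{\xi\succ0,\ (\xi,p)=1,\ \left(\frac{-\xi}{\fl}\right)=-1}\Tr_\xi(\Phi)\,q^\xi
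\]
is a $p$-adic Hilbert modular form of weight $3/2$. It is a $p$-adic limit of classical Hilbert modular forms of half-integral weight and of a fixed level prime to $p$.

\medskip
The condition at $\fl$ serves to keep certain fixed points away from the cusps. Each $\xi$ satisfies it for infinitely many $\fl$. In Section 8 we deduce the following (Corollary 8.1).

\stm{Corollary.}
Let $f$ be a Hilbert cusp form of even weight and level $N$ prime to $p$. Suppose that one CM trace of $\Phi_f$, in the sense of Definition 3.1, is nonzero. Then $\Phi_f$ has a nonzero trace for infinitely many CM extensions of $F$, and their completions can be prescribed at any finite set of primes not dividing $2pN$.

\medskip
Two things are not proved here. We do not show that a first nonzero trace always exists. We also do not identify the series attached to $\Phi_f$ with a classical form. Section 9 describes what one expects.

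We use the following earlier ideas. The class number relations come from counting fixed points of Hecke correspondences; for Su's coefficients see Kuga, Seymour-Howell and Wakatsuki \cite{KSW}. Zagier \cite{Za1} inserted a real analytic Eisenstein series into this count. We insert $\Phi$, and compute the trace of a Hecke operator composed with multiplication by $\Phi$. This needs a version for correspondences of the trace formula of Dwork, Reich and Monsky \cite{Mo}, which Coleman \cite{Col} applied to $U_p$ on modular curves. The outcome is that parts of our series become modular after multiplication by certain theta series. We then divide by these theta series, using Chai's theorem on ordinary Hecke orbits \cite{Ch} to see that no poles arise.

In Section 1 we recall $p$-adic Hilbert modular forms. In Section 2 we study theta series and define forms of half-integral weight. The traces are defined in Section 3. Section 4 contains the fixed point formula, and Section 5 applies it to Hecke correspondences. In Section 6 we obtain a modular form of integral weight, and in Section 7 we prove the theorem. Section 8 gives the corollary and Section 9 an example.

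\section*{Notations}

Throughout, $n=[F:\mathbb{Q}]\geq2$, $\mathfrak{d}$ is the different of $F$, and $p$ is an odd prime unramified in $F$. We put $W=W(\Fp)$ and $W_m=W/p^m$, and identify an algebraic closure of $W[1/p]$ with $\mathbb{C}$. Let $\fo_p=\fo\otimes\mathbb{Z}_p$ and $\fo_{(p)}=\fo\otimes\mathbb{Z}_{(p)}$. The embeddings $\iota_1,\dots,\iota_n$ of $F$ extend to maps $\fo_p\to W$. For $k\in\mathbb{Z}^n$ we write $x^k=\prod\iota_i(x)^{k_i}$. In a weight, an integer $j$ stands for $(j,\dots,j)$. The norm is denoted by $\Nm$. For $z\in\mathfrak{h}^n$ we put $q^\xi=\exp(2\pi\sqrt{-1}\sum\iota_i(\xi)z_i)$.

Let $\Ap$ be the ring of finite adeles of $F$ away from $p$, and $\hat\fo^p$ its maximal compact subring. Let $K(N)\subset SL_2(\hat\fo^p)$ and $\Gamma(N)\subset SL_2(\fo)$ be the principal congruence subgroups. Levels $N$ are integers prime to $p$, and $N\geq3$ whenever a moduli scheme is used.

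For a quadratic space $U$ over $F$, let $\mathcal{S}(U)$ be the module of $W$-valued Schwartz functions on $U\otimes\Ap$. The Weil representation $\rho$ of the metaplectic group $\widetilde{SL_2}(\Ap)$ preserves $\mathcal{S}(U)$, since $W$ contains the roots of unity of order prime to $p$ and the square roots of the integers prime to $p$. We use the spaces $(F,t^2)$, $(\mathfrak{sl}_2,\det)$ and their orthogonal sum $(M_2,\det)$.

\section{$p$-adic Hilbert Modular Forms}

Let $\mathcal{M}_N$ be the smooth scheme over $W$ with $\mathcal{M}_N(\mathbb{C})=\Gamma(N)\backslash\mathfrak{h}^n$ which classifies triples $(A,\lambda,\alpha)$ as follows \cite{Ra}. The first entry is an abelian scheme with real multiplication by $\fo$. The second is a polarization of the type carried by $\mathbb{C}^n/(\fo z+\fo)$. The third is a $K(N)$-orbit of symplectic isomorphisms $\alpha:(\hat\fo^p)^2\to T^pA$. We write $\omega^k$ for the line bundle of weight $k\in\mathbb{Z}^n$.

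Let $V(N)$ be the ring of functions on the formal Igusa tower over the ordinary locus $\mathcal{M}_N^{\ord}$, and let $V=\bigcup_NV(N)$. An element $z\in\fo_p^\times$ acts on $V$ by a ring automorphism $[z]$. We say that $f$ has weight $\chi$ if $[z]f=\chi(z)f$ for all $z$, and weight $k$ if $\chi(z)=z^k$. The following facts are in \cite{Ka}, \cite{DR} and \cite[Chapter 4]{Hi}.

\begin{itemize}
\item[(V1)] The special fiber of each layer of the Igusa tower is irreducible, and the $q$-expansion map is injective on $V(N)/p^m$. Hence $V(N)$ is closed and saturated in the ring of $q$-series over $W$.
\item[(V2)] A classical form of weight $k$ on $\Gamma(N)$ with Fourier coefficients in $W$ is an element of $V(N)$ of weight $k$.
\item[(V3)] The group $SL_2(\Ap)$ acts on the tower, and so on $V$. This action commutes with $[z]$ and extends right translation on classical forms.
\item[(V4)] There are derivations $\Theta_i$ of $V(N)$ with $\Theta_iq^\nu=\iota_i(\nu)q^\nu$. They commute with $SL_2(\Ap)$ and satisfy $[z]\Theta_i=\iota_i(z)^2\Theta_i[z]$.
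\end{itemize}

\stm{Lemma 1.1.}
Let $f=\sum a(\nu)q^\nu\in V(N)$ and let $\varphi:\fo_p\to W$ be continuous. Then $f|\varphi=\sum\varphi(\nu)a(\nu)q^\nu$ lies in $V(N)$. This operation commutes with $SL_2(\Ap)$, and $[z](f|\varphi)=([z]f)|\varphi(z^2\,\cdot\,)$.
\prf
For polynomials in the $\iota_i(\nu)$ over $W[1/p]$ this follows from (V4) and saturation. Such polynomials are dense by Mahler's theorem, and $V(N)$ is closed. \done

\stm{Definition 1.2.}
A $p$-adic Hilbert modular function is an element $\Phi\in V$ of weight $0$. It has level $N$ if it is fixed by $K(N)$. For $x\in\mathcal{M}_N^{\ord}(\Fp)$ we denote by $\Phi(x)\in W$ its value at the canonical lift of $x$.

\medskip
By Lemma 1.1, the series $\Phi_f$ of the introduction is such a function if $f$ has coefficients in $W$.

\section{Theta Series}

For a continuous function $\Xi:\fo_p^2\to W$ and $\phi\in\mathcal{S}(F\oplus F)$ put
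\[
\vartheta(\Xi,\phi)=\sum_{t,t'\in\fo_{(p)}}\Xi(t,t')\phi(t,t')q^{t^2+t'^2}.
\]
For any function $\Xi$ of two variables we write $\Xi_z(a,b)=\Xi(za,zb)$.

\stm{Lemma 2.1.}
We have $\vartheta(\Xi,\phi)\in V$. For $z\in\fo_p^\times$ and $h\in SL_2(\Ap)$,
\[
[z]\vartheta(\Xi,\phi)=\Nm(z)\,\vartheta(\Xi_z,\phi),\qquad h\,\vartheta(\Xi,\phi)=\vartheta(\Xi,\rho(h)\phi).
\]
\prf
Let $\Xi=\prod_i(\iota_i(t)\pm\sqrt{-1}\,\iota_i(t'))^{\kappa_i}$. Then $\vartheta(\Xi,\phi)$ is a classical theta series of weight $\kappa+1$, and the assertions are classical. Its level is prime to $p$ and depends only on $\phi$. Every polynomial is a linear combination of such $\Xi$ multiplied by monomials in the $\iota_i(t^2+t'^2)$. So (V4) gives the lemma for polynomials, and density gives it in general. \done

\medskip
For a nonempty compact open set $B\subset\fo_p$ and $\phi\in\mathcal{S}(F)$ we put
\[
\theta_B(\phi)=\sum_{t\in\fo_{(p)}\cap B}\phi(t)q^{t^2},\qquad\theta(\phi)=\theta_{\fo_p}(\phi).
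\]
The product of any two of these series lies in $V$ by Lemma 2.1.

\stm{Lemma 2.2.}
For each $B$ there are finitely many $\phi_j\in\mathcal{S}(F)$ such that the functions $\theta_B(\phi_j)^2$ have no common zero on the special fiber of the Igusa tower.
\prf
Let $\mathcal{I}$ be the limit of the special fibers of the Igusa towers of all levels. It is quasi-compact, irreducible by (V1), and integral over $\mathcal{M}^{\ord}_{N,\Fp}$. Let $\mathcal{Z}\subset\mathcal{I}$ be the common zero set of all products $\theta_B(\phi)\theta_B(\phi')$. It is also the common zero set of the squares $\theta_B(\phi)^2$.

By Lemma 2.1, $\mathcal{Z}$ is stable under $SL_2(\Ap)$. So its image in $\mathcal{M}^{\ord}_{N,\Fp}$ is closed and stable under the prime-to-$p$ Hecke correspondences. By Chai's theorem \cite[\S5]{Ch}, the orbit of any ordinary point under these correspondences is Zariski dense. If $\mathcal{Z}$ were nonempty it would therefore map onto $\mathcal{M}^{\ord}_{N,\Fp}$, and so equal $\mathcal{I}$. But if $\phi$ is the characteristic function of $\hat\fo^p$, then the nonzero coefficients of $\theta_B(\phi)$ are $1$ or $2$, so that $\theta_B(\phi)^2\not\equiv0\bmod p$. Hence $\mathcal{Z}$ is empty, and quasi-compactness finishes the proof. \done

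\stm{Definition 2.3.}
Let $\chi$ be a continuous character of $\fo_p^\times$ with values in $W^\times$. A $q$-series $G$ is a $p$-adic Hilbert modular form of weight $\chi+1/2$ if, for every $\phi\in\mathcal{S}(F)$, the product $G\,\theta(\phi)$ lies in $V[1/p]$ and has weight $\chi\cdot\Nm$. If $\chi(z)=z^k$ we say that $G$ has weight $k+1/2$.

\stm{Lemma 2.4.}
Let $k\in\mathbb{Z}$. A $p$-adic form $G$ of weight $k+1/2$ is a uniform $p$-adic limit of classical Hilbert modular forms of a fixed level prime to $p$, whose weights $k_m+1/2$ satisfy $k_m\equiv k\bmod(p-1)p^{m-1}$.
\prf
Take $B=\fo_p$ in Lemma 2.2. The group $SL_2(\Ap)$ is transitive on the cusps of the tower of the $\mathcal{M}_N$, and some $\theta(\phi)^2$ has constant term $1$. After adding finitely many $\phi_j$, the forms $\theta(\phi_j)^2$ of weight one thus have no common zero on the ordinary locus of a minimal compactification. This locus is affine, so $\sum h_j\theta(\phi_j)^2=1$ with $h_j\in V$ of weight $-1$. Then
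\[
G=\sum_j\bigl(G\,\theta(\phi_j)h_j\bigr)\theta(\phi_j).
\]
Each bracket is an element of $V[1/p]$ of parallel weight $k$. Multiplication by high powers of the Hasse invariant shows that it is a limit of classical forms of weights $k_m$ as stated. \done

\section{Traces over CM Points}

Let $x=(A,\lambda,\alpha)\in\mathcal{M}_N^{\ord}(\Fp)$ and put $E_x=\mathrm{End}_\fo(A)\otimes\mathbb{Z}_{(p)}$. This is an order in a CM extension of $F$, and the Rosati involution $g\mapsto\bar g$ is the complex conjugation. For $g\in E_x$ we put $[g]=\alpha^{-1}g\alpha\in M_2(\Ap)$, which is defined up to conjugation by $K(N)$. Let $\pi(g)\in\fo_p$ be the scalar by which $g$ acts on the \'etale part of $A[p^\infty]$. By Cartier duality, $g$ acts on the multiplicative part by $\pi(\bar g)$.

\stm{Definition 3.1.}
Let $\Phi$ be a $p$-adic Hilbert modular function, $\psi\in\mathcal{S}(\mathfrak{sl}_2)$, and $\chi$ a continuous character of $\fo_p^\times$ with values in $W^\times$. Choose $N$ such that $\Phi\in V(N)$ and $\psi$ is invariant under conjugation by $K(N)$. Put $d_N=[SL_2(\hat\fo^p):K(N)]$. For totally positive $\xi\in\fo_{(p)}^\times$ we define
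\[
\Tr_\xi(\Phi,\psi,\chi)=\frac1{d_N}\sum_{x}\ \sum_{s\in E_x,\ s^2=-\xi}\chi(\pi(s))\,\psi([s])\,\Phi(x),
\]
and
\[
G(\Phi,\psi,\chi)=\sum_\xi\Tr_\xi(\Phi,\psi,\chi)\,q^\xi.
\]

The first sum is finite, because the canonical lifts of the points which occur have complex multiplication by one of finitely many orders. It does not depend on $N$. For $b\in(\fo/p)^\times$, let $G_b(\Phi,\psi,\chi)$ be the part of $G(\Phi,\psi,\chi)$ with $\pi(s)\equiv b\bmod p$. We also write $\theta_b$ for $\theta_{b+p\fo_p}$.

\stm{Definition 3.2.}
An element of $\mathcal{S}(M_2)$ or $\mathcal{S}(\mathfrak{sl}_2)$ is called elliptic if there is a prime $\fl\nmid p$ such that no matrix in its support preserves a line in $F_\fl^2$.

\stm{Definition 3.3.}
For $\phi\in\mathcal{S}(M_2)$ and a continuous function $\Xi:\fo_p^\times\times p\fo_p\to W$, we put
\[
\mathcal{T}(\Xi,\phi)=\frac1{d_N}\sum_x\sum_{g}\Xi(\pi(g),\pi(\bar g))\,\phi([g])\,\Phi(x)\,q^{g\bar g}.
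\]
Here $N$ is sufficiently divisible, and $g$ runs over the elements of $E_x$ with $\pi(g)\in\fo_p^\times$ and $\pi(\bar g)\in p\fo_p$.

\stm{Lemma 3.4.}
Let $\Xi^b(a,a')=\chi((a-a')/2)$ if $a\equiv2b\bmod p$, and $\Xi^b(a,a')=0$ otherwise. Then for $\phi\in\mathcal{S}(F)$ we have
\[
G_b(\Phi,\psi,\chi)\,\theta_b(\phi)=\mathcal{T}(\Xi^b,\phi\otimes\psi).
\]
\prf
As $p$ is odd, each $g\in E_x$ is uniquely $t+s$ with $t\in\fo_{(p)}$, $s\in E_x$ and $\bar s=-s$. We have $g\bar g=t^2-s^2$, $\pi(g)=t+\pi(s)$ and $\pi(\bar g)=t-\pi(s)$. The conditions $\pi(g)\equiv2b$ and $\pi(\bar g)\equiv0\bmod p$ mean that $t\equiv\pi(s)\equiv b\bmod p$. \done

\section{A Fixed Point Formula}

In this section $X$ is any smooth projective scheme of relative dimension $n$ over $W_m$, and $\Omega=\Omega^n_{X/W_m}$. Let $D$ be a relative effective Cartier divisor, $Y=X\setminus D$, and $\mathcal{L}$ a line bundle on $X$. Put
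\[
M_a=H^0(X,\Omega\otimes\mathcal{L}(aD))\subset H^0(Y,\Omega\otimes\mathcal{L}).
\]
Let $Z$ be smooth of relative dimension $n$ over $W_m$. Let $c_1,c_2:Z\to Y$ be proper, with $c_1$ generically \'etale, and let $\beta:c_1^*\mathcal{L}\to c_2^*\mathcal{L}$ be a homomorphism. Using the trace of top degree differential forms we obtain an endomorphism
\[
u=c_{2*}\circ\beta\circ c_1^*
\]
of $H^0(Y,\Omega\otimes\mathcal{L})$. Let $\overline Z$ be the closure of the image of $Z$ in $X\times X$, with its reduced structure. Let $D_1,D_2$ be the two pullbacks of $D$ to $X\times X$, with local equations $z_1,z_2$. By properness, $\overline Z\cap D_1=\overline Z\cap D_2$ as sets.

\stm{Proposition 4.1.}
Assume that $z_2/z_1^2$ is integral over $\mathcal{O}_{\overline Z}$.
\begin{itemize}
\item[(1)] There is a constant $C$ such that $u(M_{2a-C})\subset M_a$ for all $a\geq0$.
\item[(2)] Assume also that $\Omega\otimes\mathcal{L}(aD)$ has no higher cohomology for large $a$. Assume that, at every point where $c_1=c_2$, the map $c_1$ is \'etale and $dc_2\equiv0\bmod p$. Then the fixed scheme $\{c_1=c_2\}$ consists of finitely many $W_m$-points, and for large $a$
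\[
\tr(u\,|\,M_a)=(-1)^n\sum_{c_1(y)=c_2(y)}\frac{\beta(y)}{\det(1-dc_2\circ dc_1^{-1})(y)}.
\]
\end{itemize}
\prf
Put $\mathcal{K}=\mathcal{L}^{-1}\boxtimes(\Omega\otimes\mathcal{L})$, and let $\mathcal{H}=\mathcal{H}^n_{\overline Z}(\mathcal{K})$ be the local cohomology sheaf. The scheme $X\times X$ is Cohen--Macaulay and $\overline Z$ has pure codimension $n$. So the local cohomology sheaves of lower degree vanish, and $z_1$ and $z_2$ act injectively on $\mathcal{H}$. The Gysin image of $\beta$ under $(c_1,c_2)$ is therefore a section $\gamma$ of $\mathcal{H}$ over $Y\times Y$, that is, a section of $\mathcal{H}[1/z_1]$. It is the kernel of $u$.

(1) Let $\mathcal{N}\subset\mathcal{H}[1/z_1]$ be the sheaf locally generated by $\gamma$ over $\mathcal{O}[z_2/z_1^2]$. Some monic polynomial in $z_2/z_1^2$ vanishes on $\overline Z\setminus D_1$, and a power of it kills $\gamma$. Hence $\mathcal{N}$ is coherent, and $z_1^C\mathcal{N}\subset\mathcal{H}$ for some $C$. Let $\mathcal{J}$ be the annihilator of $\mathcal{N}$. For every $a\geq0$ we have $z_1^{C}(z_2/z_1^2)^a\gamma\in\mathcal{H}$. Thus $\gamma$ defines an element of
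\begin{equation}\label{ext}
\begin{aligned}
&\mathrm{Hom}\bigl(\mathcal{O}/\mathcal{J},\,\mathcal{H}(-(2a-C)D_1+aD_2)\bigr)\\
&\qquad=\mathrm{Ext}^n\bigl(\mathcal{O}/\mathcal{J},\,\mathcal{K}(-(2a-C)D_1+aD_2)\bigr).
\end{aligned}
\end{equation}
Its image in $H^n(X\times X,\mathcal{K}(-(2a-C)D_1+aD_2))$ is the kernel of a map $M_{2a-C}\to M_a$. This map agrees with $u$ on $Y$, which proves (1). Note that $\mathcal{J}$ does not depend on $a$.

(2) The fixed scheme is \'etale over $W_m$ by the Jacobian criterion, so it is finite. Let $a\geq C$ be large. The element \eqref{ext} gives a class
\[
\gamma_a\in H^n\bigl(X\times X,\mathcal{K}(-aD_1+aD_2)\bigr).
\]
Let $\Delta$ be the diagonal. The Lefschetz formula for coherent cohomology \cite[\S6]{Il} gives
\[
\tr(u\,|\,M_a)=(-1)^n\int_X\Delta^*\gamma_a ,
\]
and a transversal fixed point $y$ contributes $\beta(y)/\det(1-dc_2\circ dc_1^{-1})(y)$ to the integral. We must show that nothing comes from $D$.

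The complex $P=L\Delta^*(\mathcal{O}/\mathcal{J})$ is bounded and coherent, and it is independent of $a$. Its support meets $Y$ in a finite set. So $P=P'\oplus P''$, with $P'$ supported on the fixed points in $Y$ and $P''$ supported on $D$. By \eqref{ext}, the class $\Delta^*\gamma_a$ is a composite
\[
\mathcal{O}_X\longrightarrow P\longrightarrow\Omega(-(a-C)D)[n]\longrightarrow\Omega[n].
\]
The resulting map $P''\to\Omega[n]$ factors through the natural map $P''\to P''((a-C)D)$. The latter is zero for large $a$, because a power of the ideal of $D$ kills the cohomology of $P''$. Thus only $P'$ contributes. \done

\section{Hecke Correspondences on the Ordinary Locus}

In this section we fix $m\geq1$, a weight $\kappa\in\mathbb{Z}_{\geq0}^n$, a level $N$, and a modular function $\Phi\in V(N)$. Let $\mathcal{S}_N$ be the set of $\phi\in\mathcal{S}(M_2)$ which are left and right invariant under $K(N)$.

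Let $X$ be a smooth projective toroidal compactification of $\mathcal{M}_N\otimes W_m$, and take $\mathcal{L}=\omega^\kappa$. The $p^{m-1}$-th power of the Hasse invariant $\mathrm{Ha}$ lifts canonically to a form $H$ over $W_m$ of weight $w=(p-1)p^{m-1}$. Let $D$ be its divisor. It does not meet the boundary, and $Y$ is the ordinary locus of $X$. By the Koecher principle $\Phi\bmod p^m$ is a function on $Y$. Hence there is an $e\geq0$ with $\Phi M_a\subset M_{a+e}$ for all $a$.

By the Kodaira--Spencer isomorphism, multiplication by $H^a$ identifies $M_a$ with the cusp forms of weight $k(a)=\kappa+2+aw$ over $W_m$. The sheaves of cusp forms have no higher direct images on the minimal compactification (\cite{AIP}, \cite[Theorem 8.2.1.2]{La}), where $\omega^1$ is ample. So for large $a$ the higher cohomology of $\Omega\otimes\mathcal{L}(aD)$ vanishes, and
\begin{equation}\label{lift}
M_a\cong S_{k(a)}(\Gamma(N),W)\otimes W_m
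\end{equation}
is free over $W_m$.

\stm{Definition 5.1.}
Let $\phi\in\mathcal{S}_N$ and let $\nu\in\fo_{(p)}$ be totally positive. We denote by $Z_\phi^\circ(\nu)$ the scheme over $W_m$ classifying $(x_1,x_2,g)$ as follows. The $x_i=(A_i,\lambda_i,\alpha_i)$ are ordinary points, and $g\in\mathrm{Hom}_\fo(A_1,A_2)\otimes\mathbb{Z}_{(p)}$. We require that
\begin{itemize}
\item $g^*\lambda_2=\nu\lambda_1$,
\item $g^\dagger=\nu g^{-1}$ is \'etale on $p$-divisible groups,
\item $\phi([g])\neq0$, where $[g]=\alpha_2^{-1}g\alpha_1$.
\end{itemize}
We put $c_i(x_1,x_2,g)=x_i$ and $\beta=\phi([g])\,(g^\dagger)^*:c_1^*\omega^\kappa\to c_2^*\omega^\kappa$.

\medskip
The kernel of $g$ on $A_1[p^\infty]$ is the $\nu$-torsion of the multiplicative part. So $c_1$ is finite \'etale, and $Z_\phi^\circ(\nu)$ is a union of ordinary loci of Hilbert modular schemes of level prime to $p$. Choose a smooth cone decomposition for it which refines the two pullbacks of that of $X$. We get a smooth partial compactification $Z_\phi(\nu)$ to which $\beta$ extends, with proper maps $c_1,c_2$ to $Y$ (see \cite{La}). Let $u_\phi(\nu)$ be the corresponding operator. Replacing $\beta$ by $c_1^*\Phi\cdot\beta$ gives the operator $u_\phi(\nu)\circ\Phi$.

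If the \'etale condition is dropped, the same data define in characteristic zero the classical Hecke operator on $S_k(\Gamma(N))$,
\[
(T_\phi(\nu)f)(z)=\nu^{k-1}\sum_{\substack{y\in\Gamma(N)\backslash M_2(\fo_{(p)})\\ \det y=\nu}}\phi({}^ty)\,j(y,z)^{-k}f(yz).
\]
On $q$-expansions, the terms with $g^\dagger$ \'etale give the usual $U$-operators at the primes above $p$. The other terms contribute multiples of $p^{\min k_i-1}$. Moreover $(g^\dagger)^*H=H$. Hence for large $a$, independently of $\phi$ and $\nu$,
\begin{equation}\label{cong}
u_\phi(\nu)\text{ preserves }M_a\text{ and acts on it as }T_\phi(\nu)\text{ through }\eqref{lift}.
\end{equation}

\stm{Lemma 5.2.}
If $\nu\in p\fo_{(p)}$, then $Z_\phi(\nu)$ satisfies the integrality assumption of Proposition 4.1.
\prf
We use the valuative criterion. The question is local near $D$, so let $A_1,A_2$ be abelian schemes over a discrete valuation ring of characteristic $p$, whose generic fibers are related by a point $g$ of $Z_\phi^\circ(\nu)$. As $p$ divides $\nu$, the map $g$ is the relative Frobenius followed by a map $g':A_1^{(p)}\to A_2$. The adjoint $g'^\dagger$ is generically \'etale, so it pulls back $\mathrm{Ha}(A_1^{(p)})$ to $\mathrm{Ha}(A_2)$. It also preserves integral differentials. Therefore the valuations satisfy
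\[
v(\mathrm{Ha}(A_2))\geq v(\mathrm{Ha}(A_1^{(p)}))=p\,v(\mathrm{Ha}(A_1)).
\]
Hence $v(z_2/z_1^2)\geq0$. \done

\stm{Lemma 5.3.}
There is an $a_0$ such that $u_\phi(\nu)\,\Phi\,M_a\subset M_{a-1}$ for all $a\geq a_0$, all $\phi\in\mathcal{S}_N$ and all totally positive $\nu\in p\fo_{(p)}$.
\prf
Let $\delta=\mathrm{diag}(1,p)\in GL_2(\hat\fo^p)$, which normalizes $K(N)$. Let $\phi_0$ be the characteristic function of $K(N)\delta$, and put $\phi'(y)=\phi(y\delta)$. Every point of $Z^\circ_\phi(\nu)$ factors uniquely through a point of $Z_{\phi_0}^\circ(p)$, namely the quotient by the canonical subgroup. So
\[
u_\phi(\nu)=u_{\phi'}(\nu/p)\circ u_{\phi_0}(p).
\]
By Lemma 5.2 and Proposition 4.1(1), the single operator $u_{\phi_0}(p)$ maps $M_{a+e}$ into $M_{a-1}$ for large $a$. By \eqref{cong}, the operator $u_{\phi'}(\nu/p)$ preserves $M_{a-1}$. \done

\medskip
We take $a_0$ so large that \eqref{lift} and \eqref{cong} hold for $a\geq a_0$. Since $W_m$ is self-injective, $M_a$ is a direct summand of $M_{a+1}$ for such $a$.

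\stm{Proposition 5.4.}
Let $\phi\in\mathcal{S}_N$ be elliptic, and let $\nu\in p\fo_{(p)}$ be totally positive. Then in $W_m$ we have
\[
\tr\bigl(u_\phi(\nu)\circ\Phi\,\big|\,M_{a_0}\bigr)=(-1)^n\sum_x\sum_{\substack{g\in E_x,\ g\bar g=\nu\\ \pi(g)\in\fo_p^\times}}\frac{\pi(g)^\kappa\,\phi([g])\,\Phi(x)}{\Nm(1-\pi(\bar g)/\pi(g))}.
\]
\prf
By Lemma 5.3 the trace on $M_a$ is the same for all $a\geq a_0$. So we may use Proposition 4.1(2) once we have examined the fixed points.

At a boundary point, the toric part of the semi-abelian fiber determines a $K(N)$-orbit of lines in $F_\fl^2$, and isogenies respect toric parts. A fixed point on the boundary would thus give a matrix in the support of $\phi$ which preserves a line in $F_\fl^2$. As $\phi$ is elliptic, there is none.

The other fixed points over $\Fp$ are the pairs $(x,g)$ in the sum. In Serre--Tate coordinates, $g$ lifts to a map between deformations with parameters $t_1$ and $t_2$ if and only if
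\[
t_2^{\pi(g)}=t_1^{\pi(\bar g)}.
\]
So $dc_2\circ dc_1^{-1}$ is multiplication by $\pi(\bar g)/\pi(g)\in p\fo_p$ on a free $\fo\otimes W_m$-module of rank one, and the fixed point over $W_m$ is the canonical lift. There $g^\dagger=\bar g$ acts on the Lie algebra by $\pi(g)$, and hence on $\omega^\kappa$ by $\pi(g)^\kappa$. \done

\section{The Generating Series of Integral Weight}

We use the theta lifting of Shimizu \cite{Sh} in the following form.

\stm{Lemma 6.1.}
Let $k\in\mathbb{Z}^n$ with all $k_i>2$, and let $\Lambda$ be a linear form on $\mathrm{End}_\mathbb{C}\,S_k(\Gamma(N))$. For $\phi\in\mathcal{S}_N$, the series
\[
f_\Lambda(\phi)=\sum_{0\prec\nu\in\fo_{(p)}}\Lambda(T_\phi(\nu))\,q^\nu
\]
is a cusp form of weight $k$ and level prime to $p$. For $h\in SL_2(\Ap)$ we have $hf_\Lambda(\phi)=f_\Lambda(\rho(h)\phi)$.
\prf
It suffices to treat $\Lambda(T)=\langle Tf_1,f_2\rangle$, where the bracket is the Petersson product. Form the theta kernel of $(M_2,\det)$ from $\phi$, the characteristic function of $M_2(\fo_p)$, and the standard Schwartz function of weight $k$ at infinity. Integrate it against $f_1\otimes\overline{f_2}$ over $(SL_2(F)\backslash SL_2(\mathbb{A}))^2$, and unfold in the first variable. The singular matrices contribute zero because $f_1$ is cuspidal. For $\det y=\nu\neq0$, the archimedean integral vanishes unless $\nu\succ0$, and it then reproduces $f_1$. This gives a nonzero constant times $\langle T_\phi(\nu)f_1,f_2\rangle q^\nu$. So $f_\Lambda(\phi)$ is a constant multiple of the theta lift, and the assertions are properties of the theta kernel. \done

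\stm{Proposition 6.2.}
Let $\phi\in\mathcal{S}(M_2)$ be elliptic. For every continuous $\Xi$ we have $\mathcal{T}(\Xi,\phi)\in V[1/p]$, and
\[
[z]\mathcal{T}(\Xi,\phi)=\Nm(z)^2\,\mathcal{T}(\Xi_z,\phi).
\]
If $h\in SL_2(\Ap)$ and $\rho(h)\phi$ is also elliptic, then $h\mathcal{T}(\Xi,\phi)=\mathcal{T}(\Xi,\rho(h)\phi)$.
\prf
Choose $N$ with $\Phi\in V(N)$ and $\phi\in\mathcal{S}_N$. The module $\mathcal{S}_N$ is stable under $\rho$. Choose $N_1$ such that $\rho(K(N_1))$ fixes $\phi$.

First let $\Xi^\kappa(a,a')=a^\kappa\,\Nm(1-a'/a)^{-1}$ with $\kappa\in\mathbb{Z}^n_{\geq0}$. Fix $m$ and use the notation of Section 5. Choose a linear retraction $r:M_{a_0+e}\to M_{a_0}$, and put $k=k(a_0+e)$. By \eqref{lift}, the linear form
\[
T\longmapsto(-1)^n\,\tr(r\circ T\circ\Phi\,|\,M_{a_0})
\]
on $\mathrm{End}(M_{a_0+e})$ lifts to a $W$-valued linear form $\Lambda$ on $\mathrm{End}_W\,S_k(\Gamma(N),W)$. This form depends on neither $\phi$ nor $\nu$. By Lemma 6.1 and (V2), $f_\Lambda(\phi)$ is an element of $V(N_1)$ of weight $k$. Let $\mathbf{1}$ be the characteristic function of $p\fo_p$. By \eqref{cong}, Lemma 5.3 and Proposition 5.4,
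\[
d_N\,\mathcal{T}(\Xi^\kappa,\phi)\equiv f_\Lambda(\phi)|\mathbf{1}\pmod{p^m}.
\]
The same congruence holds for $\rho(h)\phi$, with the same $\Lambda$, if $\rho(h)\phi$ is elliptic. Moreover $z^k\equiv z^{\kappa+2}\bmod p^m$. Letting $m\to\infty$ and using Lemma 1.1 and (V1), we obtain the proposition for $\Xi^\kappa$.

Applying $\Theta_i$ to $\mathcal{T}(\Xi,\phi)$ multiplies $\Xi$ by $\iota_i(aa')$. So by (V4) the proposition holds when $\Xi(a,a')\,\Nm(1-a'/a)$ is a polynomial in the $\iota_i(a)$ and the $\iota_i(aa')$. These polynomials are dense in the continuous functions on $\fo_p^\times\times p\fo_p$, and $\Nm(1-a'/a)$ is a unit. The map $\Xi\mapsto\mathcal{T}(\Xi,\phi)$ is bounded and $V(N_1)$ is closed, so the general case follows. \done

\section{The Generating Series of Half-Integral Weight}

\stm{Theorem 7.1.}
Let $\Phi$ be a $p$-adic Hilbert modular function, let $\psi\in\mathcal{S}(\mathfrak{sl}_2)$ be elliptic, and let $\chi:\fo_p^\times\to W^\times$ be a continuous character.
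\begin{itemize}
\item[(1)] The series $G(\Phi,\psi,\chi)$ is a $p$-adic Hilbert modular form of weight $\chi\cdot\Nm+1/2$. In particular it has weight $3/2$ if $\chi=1$.
\item[(2)] Let $\tilde h\in\widetilde{SL_2}(\Ap)$ lie over $h$, and suppose that $\rho(\tilde h)\psi$ is elliptic. Then for all $\phi\in\mathcal{S}(F)$,
\[
h\bigl(G(\Phi,\psi,\chi)\,\theta(\phi)\bigr)=G(\Phi,\rho(\tilde h)\psi,\chi)\,\theta(\rho(\tilde h)\phi).
\]
\end{itemize}
\prf
After multiplying $\Phi$ by $d_N$ we may assume that all series have coefficients in $W$. Fix $b\in(\fo/p)^\times$ and $\phi\in\mathcal{S}(F)$. Write $G_b=G_b(\Phi,\psi,\chi)$ and $\theta=\theta(\phi)$. Choose $\phi_j$ as in Lemma 2.2 for $B=b+p\fo_p$, and put $a_j=\theta_b(\phi_j)$.

Each $\phi_j\otimes\psi$ is elliptic. So $G_ba_j\in V$ by Lemma 3.4, Proposition 6.2 and saturation. Also $a_j\theta$ and $a_j^2$ lie in $V$. Choose a level $N_2$ such that $V(N_2)$ contains all these finitely many elements. On the open part of the formal Igusa tower where $a_j^2$ is invertible, consider the function
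\[
e_j=\frac{(G_ba_j)(a_j\theta)}{a_j^2}.
\]
We have $(G_ba_i)(a_i\theta)\,a_j^2=(G_ba_j)(a_j\theta)\,a_i^2$ in $V(N_2)$, because the two sides have the same $q$-expansion. So the $e_j$ agree on overlaps. Their domains cover the tower by Lemma 2.2. Hence they define an element of $V(N_2)$. Its $q$-expansion is $G_b\theta$, since the ring of $q$-series is a domain. Thus $G_b\theta\in V$.

Fix a nonzero $a=\theta_b(\phi_j)$, and consider the identity
\begin{equation}\label{key}
(G_b\theta)\cdot(a^2)=(G_ba)\cdot(a\theta)
\end{equation}
in $V$. Let $z\in\fo_p^\times$, and put $b'=z^{-1}b$ and $a'=\theta_{b'}(\phi_j)$. We have $(\Xi^b)_z=\chi(z)\Xi^{b'}$. So Proposition 6.2 and Lemma 2.1 give
\begin{gather*}
[z](G_ba)=\chi(z)\Nm(z)^2G_{b'}a',\\
[z](a\theta)=\Nm(z)\,a'\theta,\qquad[z](a^2)=\Nm(z)\,a'^2.
\end{gather*}
Applying $[z]$ to \eqref{key} and cancelling $a'^2$, we find
\[
[z](G_b\theta)=\chi(z)\Nm(z)^2\,G_{b'}\theta.
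\]
Summing over $b$ proves (1). For (2), apply $h$ to \eqref{key}, use the equivariance statements of Proposition 6.2 and Lemma 2.1, cancel the nonzero series $\theta_b(\rho(\tilde h)\phi_j)^2=h(a^2)$, and sum over $b$. \done

\medskip
By (2), the level of $G(\Phi,\psi,\chi)$ is bounded in terms of $\psi$ alone: the form is fixed by the stabilizer of $\psi$ in the Weil representation.

To obtain the theorem of the introduction, let $\Phi$ have level one and let $\chi=1$. Take for $\psi$ the characteristic function of the set of $s\in\mathfrak{sl}_2(\Ap)$ such that $s\in\hat\fo^p+2M_2(\hat\fo^p)$ and $-\det s$ is a non-residue modulo $\fl$. This function is elliptic. Summing over level structures shows that $\Tr_\xi(\Phi,\psi,1)$ equals $\Tr_\xi(\Phi)$ for the $\xi$ in the theorem, and is zero otherwise. The assertion about classical forms is Lemma 2.4.

\section{A Corollary}

\stm{Corollary 8.1.}
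Let $f\in S_{2k}(\Gamma(N),W)$ with $k\in\mathbb{Z}^n_{>0}$. Suppose that $\Tr_{\xi_0}(\Phi_f,\psi_0,\chi)\neq0$ for some $\xi_0$, $\psi_0$ and $\chi$. Let $S$ be a finite set of primes not dividing $2pN$, and let $\eta_v\in F_v^\times$ be given for $v\in S$. Then there are $\xi$ and $\psi$ such that
\[
\Tr_\xi(\Phi_f,\psi,\chi)\neq0\qquad\text{and}\qquad\xi\in\eta_vF_v^{\times2}\ \text{ for all }v\in S.
\]
In particular, $\Phi_f$ has a nonzero trace for infinitely many fields $F(\sqrt{-\xi})$.
\prf
Choose a prime $\fl\notin S$, not dividing $p$, at which $-\xi_0$ is not a square. Multiply $\psi_0$ by the characteristic function of the set where $\det s_\fl$ is close to $\xi_0$. This does not change $\Tr_{\xi_0}$, and it makes $\psi_0$ elliptic at $\fl$. We may also assume that $\psi_0=\psi_{0,S}\otimes\psi_0^S$.

Put $F_S=\prod_{v\in S}F_v$. Let $\Pi\neq0$ be the complex span of the series $G(\Phi_f,\psi_S\otimes\psi_0^S,\chi)$, where $\psi_S$ runs over the space $\mathcal{S}_S$ of Schwartz functions on $\mathfrak{sl}_2(F_S)$. By Theorem 7.1(2), the kernel of $\mathcal{S}_S\to\Pi$ is stable under the Weil representation. So $\Pi$ is a smooth representation of $\widetilde{SL_2}(F_S)$. Its unipotent subgroup multiplies $q^\xi$ by the additive character attached to $\xi$.

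Let $\sigma$ be the representation of $SL_2(F_S)$ generated by $f$. The map $f\mapsto\Phi_f$ is equivariant by Lemma 1.1. The traces do not change if $\Phi$ is translated and $\psi$ is conjugated by the same element of $SL_2(F_S)$. Hence $\Pi$ is a quotient of the space of coinvariants $(\mathcal{S}_S\otimes\sigma)_{SL_2(F_S)}$.

Since $f$ is cuspidal and unramified at $S$, the induction of $\sigma$ to $PGL_2(F_S)$ is a finite sum of irreducible principal series. By the local theta correspondence \cite{Wa}, the coinvariants have finite length, and their irreducible quotients are irreducible principal series of $\widetilde{SL_2}(F_S)$. These have Whittaker functionals for every nondegenerate additive character. So $\Pi$ has a nonzero Whittaker functional for the character attached to $\eta=(\eta_v)$.

Suppose that no element of $\Pi$ had a nonzero coefficient with $\xi\in\eta F_S^{\times2}$. Then averaging against this character over a large compact subgroup of the unipotent group would kill $\Pi$, a contradiction. The last assertion follows by letting $S$ grow. \done

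\section{An Example}

For $\Phi=1$ the traces count CM points. In this case Theorem 7.1 is a $p$-adic form of the modularity of class numbers expressed by Su's series $G_{3/2}$.

Now let $k\geq3$ be an odd integer, and let $f$ be the Eisenstein series of parallel weight $2k$ on $SL_2(\fo)$. Up to a constant,
\[
\Phi_f=\sum_{\substack{0\prec\nu\in\mathfrak{d}^{-1}\\(\nu,p)=1}}\Nm(\nu)^{-k}\Bigl(\sum_{\mathfrak{a}\,|\,\nu\mathfrak{d}}\Nm(\mathfrak{a})^{2k-1}\Bigr)q^\nu .
\]
The CM values of this function are partial values of Katz's $p$-adic $L$-function \cite{Ka} at a power of the norm character. Take $\chi=\Nm^{k-1}$. For every elliptic $\psi$, Theorem 7.1 shows that
\[
\sum_\xi\Tr_\xi(\Phi_f,\psi,\Nm^{k-1})\,q^\xi
\]
is a $p$-adic Hilbert modular form of weight $k+1/2$, the weight of Su's series $G_{k+1/2}$.

Over $\mathbb{Q}$ the modularity of the analogous series is explained by Gross's factorization theorem \cite{Gr}. That theorem writes the Katz value as a product of a $p$-adic zeta value and a quadratic $L$-value at $1-k$, and the latter is a coefficient of Cohen's series. Its proof compares elliptic units with circular units. For $n\geq2$ one expects the same factorization, with $G_{k+1/2}$ in place of Cohen's series. We have not proved the factorization, but Theorem 7.1 establishes the modularity which it predicts.

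\begin{thebibliography}{KSW}

\bibitem[AIP]{AIP} F. Andreatta, A. Iovita and V. Pilloni, \emph{On overconvergent Hilbert modular cusp forms}, Ast\'erisque 382 (2016).

\bibitem[BDP]{BDP} M. Bertolini, H. Darmon and K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).

\bibitem[Bo]{Bo} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).

\bibitem[Ch]{Ch} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995).

\bibitem[Coh]{Co} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. 217 (1975).

\bibitem[Col]{Col} R. Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. 127 (1997).

\bibitem[DR]{DR} P. Deligne and K. Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. 59 (1980).

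\bibitem[Gr]{Gr} B. Gross, \emph{On the factorization of $p$-adic $L$-series}, Invent. Math. 57 (1980).

\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).

\bibitem[Hi]{Hi} H. Hida, \emph{$p$-adic Automorphic Forms on Shimura Varieties}, Springer, 2004.

\bibitem[HI]{HI} K. Hiraga and T. Ikeda, \emph{On the Kohnen plus space for Hilbert modular forms of half-integral weight I}, Compos. Math. 149 (2013).

\bibitem[Hs]{Hs} M.-L. Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. 19 (2014).

\bibitem[Il]{Il} L. Illusie, \emph{Formule de Lefschetz}, SGA 5, Expos\'e III, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978).

\bibitem[Ku]{Ku} S. Kudla, \emph{Remarks on generating series for special cycles on orthogonal Shimura varieties}, Algebra Number Theory 15 (2021).

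\bibitem[KSW]{KSW} S. Kuga, A. Seymour-Howell and S. Wakatsuki, \emph{The Eichler--Selberg trace formula for Hilbert cusp forms, the class numbers of quartic CM fields, and their distributions}, arXiv:2607.01957.

\bibitem[La]{La} K.-W. Lan, \emph{Compactifications of PEL-type Shimura Varieties and Kuga Families with Ordinary Loci}, World Scientific, 2018.

\bibitem[Ma]{Ma} Y. Maeda, \emph{The modularity of special cycles on orthogonal Shimura varieties over totally real fields under the Beilinson--Bloch conjecture}, Canad. Math. Bull. 64 (2021).

\bibitem[Mo]{Mo} P. Monsky, \emph{Formal cohomology III. Fixed point theorems}, Ann. of Math. 93 (1971).

\bibitem[Ra]{Ra} M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compos. Math. 36 (1978).

\bibitem[Sh]{Sh} H. Shimizu, \emph{Theta series and automorphic forms on $GL_2$}, J. Math. Soc. Japan 24 (1972).

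\bibitem[Su]{Su} R. H. Su, \emph{Eisenstein series in Kohnen plus space for Hilbert modular forms}, arXiv preprint, 2014.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Kohnen--Zagier theorem over totally real fields}, Compos. Math. 145 (2009).

\bibitem[Za1]{Za1} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977.

\bibitem[Za2]{Za2} D. Zagier, \emph{Traces of singular moduli}, Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002.

\end{thebibliography}

\end{document}
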